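\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\HL}{\dot H^1_x\times L^2_x}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}


\begin{document}
\title[Controllability through travelling waves]{Controllability of a geometric wave equation\\ through travelling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krieger and Xiang on the semi-global exact controllability of wave maps from $\Sp^1$ to $\Sp^k$. First, a localized feedback removes the left-moving part of the solution in time $2\pi$, which leaves a travelling wave. Then, an explicit formula joins any two homotopic travelling waves. The proof uses no observability inequality and no local controllability result. It works at every energy level, in the fixed time $6\pi$.
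\end{abstract}
\maketitle

\section{Introduction}

\subsection{The wave maps}
Let $k\geq 1$, $\Sp^1=\R/2\pi\mathbb Z$ and $\Box=-\partial_{tt}+\partial_{xx}$. A wave map from the circle to the unit sphere $\Sp^k\subset\R^{k+1}$ is a solution $\phi:\R\times\Sp^1\to\Sp^k$ of
\[
\Box\phi=\left(|\phi_t|^2-|\phi_x|^2\right)\phi .
\]
A \emph{state} is a pair $(a,b)\in H^1(\Sp^1;\Sp^k)\times L^2(\Sp^1;\R^{k+1})$ with $a\cdot b=0$. Two states are \emph{homotopic} if their first components are. We write $\phi[t]=(\phi,\phi_t)(t)$, denote the norm of $L^2(\Sp^1)$ by $\|\cdot\|$, and define the energy by
\[
E(t)=\|\phi[t]\|_{\HL}^2=\|\phi_x(t)\|^2+\|\phi_t(t)\|^2 .
\]

Put $\partial_\pm=\partial_t\pm\partial_x$ and $\phi_\pm=\partial_\pm\phi$, so that
\[
\Box=-\partial_+\partial_-,\qquad |\phi_t|^2-|\phi_x|^2=\phi_+\cdot\phi_-,\qquad 2E=\|\phi_+\|^2+\|\phi_-\|^2 .
\]
We use two classical facts. First, the nonlinearity is normal to the sphere, so $|\phi_+|$ is transported to the left and $|\phi_-|$ to the right without any exchange between them. This conservation law goes back to Pohlmeyer \cite{Pohlmeyer}, and it underlies the Cauchy theory in one space dimension \cite{Gu,KT,Zhou}. Second, for every loop $\gamma\in H^1(\Sp^1;\Sp^k)$ the travelling wave $\gamma(x-t)$ is a wave map. We call $(\gamma,-\gamma')$ a \emph{travelling state}. These are exactly the states with $\phi_+=0$.

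\subsection{The controlled wave maps}
Fix a measurable set $\omega\subset\Sp^1$ with non-empty interior. The controlled equation is
\begin{equation}\label{eq:cwm}
\Box\phi=\left(|\phi_t|^2-|\phi_x|^2\right)\phi+\mathbf 1_\omega f^{\phi^\perp},\qquad f^{\phi^\perp}=f-(f\cdot\phi)\phi ,
\end{equation}
where the control $f$ takes values in $\R^{k+1}$. A \emph{solution} on $[0,T]$ is an $\Sp^k$-valued function in $C([0,T];H^1)\cap C^1([0,T];L^2)$ that satisfies the equation in the sense of distributions. For $f\in L^2_{t,x}$, each initial state gives exactly one solution (Lemma~\ref{lem:cauchy}). We say that $f$ \emph{steers} $\phi[0]$ to $\phi[T]$.

Krieger and Xiang \cite{KX} proved that \eqref{eq:cwm} is exactly controllable below the energy $2\pi$. They show by a quantitative propagation of smallness that a localized damping makes the energy decay, and they then control small states by an iteration built on the linear theory. Coron, Krieger and Xiang \cite{CKX1} removed the energy restriction for $k\geq2$, and found the sharp control time for $k=1$, where the equation becomes linear. In \cite{CKX2} they proved controllability within homotopy classes for compact targets, again by way of damping and local controllability. For $k\geq 2$ the control time in these works depends on the energy bound, and both \cite{CKX1} and \cite{CKX2} ask whether it can be made uniform.

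\subsection{Main results and the strategy of proofs}
Our aim is a direct proof of the following result. It is \cite[Theorem~1.1]{KX}, with constants independent of the distance to the threshold $2\pi$, and with two necessary corrections to the printed statement that are explained in Section~\ref{sec:comments}.

\begin{theorem}[Semi-global exact controllability]\label{thm:semi}
Let $T=6\pi$. There is an effectively computable $C=C(k,\omega)$ with the following property. For any two states $u[0]$, $u[T]$ of energy less than $2\pi$, there is a control $f$ with
\begin{equation}\label{eq:cost}
\|f\|_{L^\infty_tL^2_x([0,T]\times\Sp^1)}\leq C\left(\|u[0]\|_{\HL}+\|u[T]\|_{\HL}+\|u(T)-u(0)\|\right)
\end{equation}
such that the unique solution of \eqref{eq:cwm} with $\phi[0]=u[0]$ satisfies $\phi[T]=u[T]$.
\end{theorem}

The energy threshold serves only to exclude a topological obstruction, and the argument gives more.

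\begin{theorem}[Global exact controllability in uniform time]\label{thm:global}
Let $T=6\pi$ and $M>0$. The conclusion of Theorem~\ref{thm:semi} holds for any two homotopic states of $\HL$-norm at most $M$, with an effectively computable $C=C(k,\omega,M)$.
\end{theorem}

The proof has two steps.
\begin{itemize}
\item We steer the initial state to a travelling state. By symmetry, the final state can also be reached from a travelling state.
\item We join these two travelling states.
\end{itemize}

\noindent{\bf Absorption of the left-moving wave.}

A force proportional to $\phi_+$ multiplies $|\phi_+|$ by an explicit factor along each characteristic, whatever $\phi_-$ does. We choose a gain for which this factor reaches zero in finite time while the force stays bounded. Fix an integer $N\geq3$ such that $\omega$ contains a closed interval of length $2\tau$, where $\tau=2\pi/N$.

\begin{prop}[Absorption]\label{prop:absorb}
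Every state $u[0]$ can be steered to a travelling state in time $2\pi$ by a control with
\[
\|f\|_{L^\infty_tL^2_x}\leq \sqrt2\,\tau^{-1}\|u[0]\|_{\HL}.
\]
\end{prop}

\noindent{\bf Deformation of travelling waves.}

Any map with $\phi_+=0$ outside $\omega$ is a free wave map there. So we may move each point of a travelling loop along a homotopy while it crosses $\omega$, and read off the control from the equation.

\begin{prop}[Deformation]\label{prop:deform}
Let $\gamma_0,\gamma_1\in H^1(\Sp^1;\Sp^k)$ be homotopic, with $\|\gamma_0'\|,\|\gamma_1'\|\leq R$. Then $(\gamma_0,-\gamma_0')$ can be steered to $(\gamma_1,-\gamma_1')$ in time $2\pi$ by a control with
\[
\|f\|_{L^\infty_tL^2_x}\leq C\left(\|\gamma_0'\|+\|\gamma_1'\|+\|\gamma_1-\gamma_0\|\right),
\]
where $C=C(k,\omega,R)$ is effectively computable.
\end{prop}

\subsection{Some comments on the results}\label{sec:comments}
\;

\noindent{\bf The hypothesis.} In \cite[Theorem~1.1]{KX} the bound $2\pi-\nu$, $\nu>0$, is printed on the $\HL$-norm. The surrounding text and the restatement in \cite{CKX1} show that it is meant for the energy. Theorem~\ref{thm:global} with $M=2\pi$ also covers the literal reading, except for $k=1$ and loops of different degrees, where no control exists.

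\smallskip
\noindent{\bf The cost of the control.} In \cite{KX} the last term of \eqref{eq:cost} is missing. Without it the estimate is false: for $u[0]=(p,0)$ and $u[T]=(q,0)$ with constants $p\neq q$, it would force $f=0$. In fact, by the energy inequality \eqref{eq:energy} below, every control that steers $u[0]$ to $u[T]$ in a time $T$ satisfies
\[
\|u(T)-u(0)\|\leq T\|u[0]\|_{\HL}+T^2\|f\|_{L^\infty_tL^2_x}.
\]
Hence, on any family of pairs of states for which the printed estimate can hold, the last term of \eqref{eq:cost} is dominated by the first two, and \eqref{eq:cost} gives the printed estimate.

\smallskip
\noindent{\bf Related ideas.} The transport identity for $|\phi_\pm|^2$ appears in \cite{KX} as a source of a priori bounds; here it produces the control. Constructing controls along characteristics is classical in one dimension \cite{Li}. A singular damping can extinguish linear waves in finite time \cite{CC,FHS}, and gains of the form $1/(\tau-t)$ are standard in prescribed-time control \cite{SWHK}. The closest precedent for Proposition~\ref{prop:deform} is the uniform-time control between homotopic closed geodesics in \cite{CKX2}, based on an idea of Coron and Xiang \cite{CX} for the heat flow. What appears to be new is the passage through travelling waves: unlike closed geodesics, they can be reached exactly by a simple feedback.

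\smallskip
\noindent{\bf Scope.} Theorem~\ref{thm:global} answers the question on uniform time for sphere targets. We do not address the optimal time. The exponential decay of the damped equation \cite[Theorem~1.3]{KX} is a separate statement, which we neither use nor reprove. No result from the works cited above is used in the proofs.

\section{Absorption of the left-moving wave}

Section~\ref{sec:prelim} contains the Cauchy theory. It is standard, and we include the proof for completeness. Proposition~\ref{prop:absorb} is proved in Section~\ref{sec:absorb}.

\subsection{Some preliminaries}\label{sec:prelim}

\begin{lemma}[The Cauchy problem]\label{lem:cauchy}
Let $\sigma\in L^\infty([0,T]\times\Sp^1;\R)$ and $g\in L^2([0,T]\times\Sp^1;\R^{k+1})$. For every initial state $u[0]$, the equation
\begin{equation}\label{eq:general}
\Box\phi=(\phi_+\cdot\phi_-)\phi+g^{\phi^\perp}+\sigma\phi_+
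\end{equation}
has a unique solution on $[0,T]$. Put $G=g+\sigma\phi_+$. For almost every $x$, the functions $t\mapsto\phi_\pm(t,x\mp t)$ are absolutely continuous and
\begin{equation}\label{eq:transport}
\frac{d}{dt}|\phi_\pm(t,x\mp t)|^2=-2\,(G\cdot\phi_\pm)(t,x\mp t).
\end{equation}
Moreover,
\begin{equation}\label{eq:energy}
E(t)^{1/2}\leq E(0)^{1/2}+\int_0^t\|G(s)\|\,ds .
\end{equation}
\end{lemma}

\begin{proof}
We use two elementary identities. If $\psi\in C_tH^1_x\cap C^1_tL^2_x$ and $\Box\psi\in L^1_{t,x}$, integration along characteristics gives
\begin{equation}\label{eq:char}
\psi_\pm(t,x\mp t)=\psi_\pm(0,x)-\int_0^t\Box\psi(s,x\mp s)\,ds .
\end{equation}
If $m_\pm\in L^2(\Sp^1)$, the substitution $y=x-t$ gives
\begin{equation}\label{eq:null}
\int_0^\pi\!\!\int_{\Sp^1}m_+(x+t)^2\,m_-(x-t)^2\,dx\,dt=\tfrac12\|m_+\|^2\|m_-\|^2 .
\end{equation}

\noindent{\it Step 1: a priori estimates.} Let $\phi$ be a solution. Then $\Box\phi\in L^1_{t,x}$, and \eqref{eq:transport} follows from \eqref{eq:char} because $\phi\cdot\phi_\pm=0$. Adding the two identities and integrating in $x$ gives $E'=-2\int G\cdot\phi_t\,dx$, hence \eqref{eq:energy}. It also follows from \eqref{eq:transport} that $|\phi_\pm(t,x)|\leq m_\pm(x\pm t)$, where
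\[
m_\pm(x)=|\phi_\pm(0,x)|+\int_0^T|G(s,x\mp s)|\,ds
\]
belongs to $L^2(\Sp^1)$. By \eqref{eq:null}, every solution therefore has $\Box\phi\in L^2_{t,x}$.

\smallskip
\noindent{\it Step 2: the fixed point.} For $0<\delta\leq\min(1,T)$, let $X$ be the Banach space of vector-valued $\psi\in C([0,\delta];H^1)\cap C^1([0,\delta];L^2)$ with $\Box\psi\in L^2_{t,x}$, normed by
\[
\|\psi\|_X=\|\psi[0]\|_{H^1\times L^2}+\delta^{1/2}\|\Box\psi\|_{L^2_{t,x}} .
\]
By \eqref{eq:char}, $|\psi_\pm(t,x)|\leq m_\pm(x\pm t)$ for some $m_\pm$ with $\|m_\pm\|\lesssim\|\psi\|_X$. Using \eqref{eq:null} and $H^1(\Sp^1)\subset L^\infty(\Sp^1)$, we get, uniformly in $\delta$,
\begin{equation}\label{eq:X}
\|\psi\|_{L^\infty_{t,x}}+\|\psi_+\|_{L^2_{t,x}}\lesssim\|\psi\|_X,\qquad
\|\psi_+\cdot\chi_-\|_{L^2_{t,x}}\lesssim\|\psi\|_X\|\chi\|_X .
\end{equation}
So the right-hand side of \eqref{eq:general},
\[
\mathcal N(\psi)=(\psi_+\cdot\psi_-)\psi+g-(g\cdot\psi)\psi+\sigma\psi_+ ,
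\]
is bounded and Lipschitz from each ball of $X$ to $L^2_{t,x}$, uniformly in $\delta$. Send $\psi$ to the solution of $\Box\chi=\mathcal N(\psi)$, $\chi[0]=u[0]$. Because of the factor $\delta^{1/2}$, this map is a contraction of the closed ball of radius $\|u[0]\|_{H^1\times L^2}+1$, provided $\delta$ is small in terms of $E(0)$, $\|g\|_{L^2}$ and $\|\sigma\|_{L^\infty}$. By Step~1, any solution with initial state $u[0]$ lies in this ball for small enough $\delta$. Thus solutions are locally unique, hence unique.

\smallskip
\noindent{\it Step 3: the constraint.} Let $\phi$ be the fixed point and $y=|\phi|^2-1$. The product rule, valid because smooth functions are dense in $X$, gives
\[
\Box y=2(\phi_+\cdot\phi_--g\cdot\phi)\,y+\sigma y_+,\qquad y[0]=(0,0).
\]
By \eqref{eq:X}, $\|y\|_X\leq C\delta^{1/2}\|y\|_X$, where $C$ depends on the same three quantities. After decreasing $\delta$ we get $y=0$, so $\phi$ is a solution on $[0,\delta]$. Finally, \eqref{eq:energy} and Gronwall's lemma bound the energy on $[0,T]$. The construction can therefore be repeated with a fixed time step up to time $T$.
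\end{proof}

\subsection{Proof of Proposition~\ref{prop:absorb}}\label{sec:absorb}
After a translation, $[0,2\tau]\subset\omega$. Put $J=[\tau,2\tau]$.

\smallskip
\noindent{\it Step 1: absorbing $\phi_+$ on $J$.} Consider \eqref{eq:general} with $\phi[0]=u[0]$, $g=0$ and
\[
\sigma(t,x)=\frac{\mathbf 1_J(x+t)}{\tau-t},\qquad 0\leq t<\tau .
\]
Since $\sigma$ is bounded on $[0,\tau']\times\Sp^1$ for each $\tau'<\tau$, Lemma~\ref{lem:cauchy} gives a solution on $[0,\tau)$. For the sign $+$, identity \eqref{eq:transport} is the scalar linear equation
\[
\frac{d}{dt}|\phi_+(t,x-t)|^2=-\frac{2\cdot\mathbf 1_J(x)}{\tau-t}\,|\phi_+(t,x-t)|^2 ,
\]
whose solution is given by
\begin{equation}\label{eq:decay}
|\phi_+(t,x-t)|=\Big(1-\frac t\tau\,\mathbf 1_J(x)\Big)|\phi_+(0,x)| .
\end{equation}
The force $f=\sigma\phi_+$ is tangent to the sphere at $\phi$, and at time $t$ it is supported in $J-t\subset\omega$. By \eqref{eq:decay}, the singularity of $\sigma$ cancels:
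\[
|f(t,x-t)|=\tau^{-1}\mathbf 1_J(x)|\phi_+(0,x)|,\qquad\text{so}\qquad \|f(t)\|\leq\tau^{-1}\|\phi_+(0)\| .
\]
Now regard $f$ as a given control. Lemma~\ref{lem:cauchy}, with $g=f$ and $\sigma=0$, gives a solution of \eqref{eq:cwm} on the closed interval $[0,\tau]$. By uniqueness it equals $\phi$ for $t<\tau$. Letting $t\to\tau$ in \eqref{eq:decay}, with convergence in $L^2$, we obtain
\[
|\phi_+(\tau,x-\tau)|=\big(1-\mathbf 1_J(x)\big)|\phi_+(0,x)| .
\]

\noindent{\it Step 2: going around the circle.} Apply Step~1 a total of $N$ times, each time from the state just reached. By induction, $|\phi_+(j\tau,x-j\tau)|$ vanishes for $x\in[\tau,(j+1)\tau]$ and equals $|\phi_+(0,x)|$ elsewhere. In particular $\|\phi_+(j\tau)\|$ does not increase with $j$, so on all of $[0,2\pi]$,
\[
\|f(t)\|\leq\tau^{-1}\|\phi_+(0)\|\leq\sqrt2\,\tau^{-1}\|u[0]\|_{\HL}.
\]
For $j=N$ the interval $[\tau,(j+1)\tau]$ covers the circle. Hence $\phi_+(2\pi)=0$, and $\phi[2\pi]$ is a travelling state. \qed

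\section{Exact controllability of wave maps}

We prove Proposition~\ref{prop:deform} in Section~\ref{sec:deform} and the two theorems in Section~\ref{sec:end}. The constants implied by $\lesssim$ are effectively computable. They depend only on $k$, $\omega$, and $R$ or $M$.

\subsection{Proof of Proposition~\ref{prop:deform}}\label{sec:deform}
Put $d=\|\gamma_0'\|+\|\gamma_1'\|+\|\gamma_1-\gamma_0\|$, and note that $d\lesssim1$.

\smallskip
\noindent{\it Step 1: coordinates for the two loops.} We first find a smooth map $\Psi:\R^k\to\Sp^k$, with first and second derivatives bounded in terms of $k$, and functions $w,z\in H^1_{\rm loc}(\R;\R^k)$ such that
\begin{equation}\label{eq:chart}
\gamma_0=\Psi(w),\qquad\gamma_1=\Psi(w+z),\qquad\|w'\|+\|z\|_{H^1}\lesssim d .
\end{equation}
The functions $w'$, $z$ and $\Psi(w+\lambda z)$, $\lambda\in\R$, will be $2\pi$-periodic.

If $k=1$, take $\Psi(\theta)=(\cos\theta,\sin\theta)$, and let $w$ and $w+z$ be lifts of $\gamma_0$ and $\gamma_1$ with $|z(0)|\leq\pi$. The degrees are equal, so $z$ is periodic. Moreover,
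\[
|w'|=|\gamma_0'|,\qquad|z'|\leq|\gamma_0'|+|\gamma_1'|,\qquad|z(0)|\leq\tfrac\pi2|\gamma_1(0)-\gamma_0(0)|\lesssim d ,
\]
which gives \eqref{eq:chart}.

If $k\geq2$, we use that both loops have length at most $L=\sqrt{2\pi}R$. For $0<r\leq1$, their $r$-neighbourhood in $\Sp^k$ is covered by at most $2(1+L/r)$ balls of radius $2r$. Its measure is therefore at most $C_k(1+L/r)r^k\leq C_k(1+L)r$. Taking $r=c_k/(1+L)$ with $c_k$ small, we find a point $q\in\Sp^k$ at Euclidean distance at least $r$ from both loops. The stereographic projection $P$ from $q$ satisfies
\[
|P(p)-P(p')|=\frac{2|p-p'|}{|p-q|\,|p'-q|},
\]
so it is $2r^{-2}$-Lipschitz on the union of the loops. Then $\Psi=P^{-1}$, $w=P(\gamma_0)$ and $z=P(\gamma_1)-P(\gamma_0)$ satisfy \eqref{eq:chart}.

\smallskip
\noindent{\it Step 2: the trajectory.} Fix a smooth $\rho\geq0$ on $\Sp^1$, supported in $\omega$, with $\int_{\Sp^1}\rho=1$. On $[0,2\pi]\times\Sp^1$ define
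\[
s(t,x)=\int_{x-t}^x\rho(y)\,dy,\qquad\lambda=3s^2-2s^3,
\]
and
\[
\phi=\Psi(W),\qquad W(t,x)=w(x-t)+\lambda(t,x)\,z(x-t).
\]
Then $\phi$ is $\Sp^k$-valued, periodic in $x$, and belongs to $C_tH^1_x\cap C^1_tL^2_x$. Below, $w'$, $z$ and $z'$ are evaluated at $x-t$. Since $\partial_+$ annihilates functions of $x-t$,
\begin{equation}\label{eq:phiplus}
\phi_+=\lambda_+\,\Psi'(W)z,\qquad\lambda_+=6s(1-s)\rho(x).
\end{equation}
We have $s=0$ at $t=0$ and $s=1$ at $t=2\pi$, so $\phi_+$ vanishes at both times. Thus
\[
\phi[0]=(\gamma_0,-\gamma_0'),\qquad\phi[2\pi]=(\gamma_1,-\gamma_1').
\]

\noindent{\it Step 3: the control.} No derivative of $w$ or $z$ appears in \eqref{eq:phiplus}. Hence $\phi_+\in H^1_{t,x}$, and we may define
\[
f=\Box\phi=-\partial_-\phi_+=-(\partial_-\lambda_+)\Psi'(W)z+2\lambda_+\Psi'(W)z'-\lambda_+\Psi''(W)(z,W_-),
\]
where $W_-=-2w'-2\lambda z'+\lambda_-z$. This function vanishes for $x\notin\operatorname{supp}\rho$, so $f=\mathbf 1_\omega f$. By \eqref{eq:chart},
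\[
\|f(t)\|\lesssim\|z\|_{H^1}+\|z\|_{L^\infty}\big(\|w'\|+\|z\|_{H^1}\big)\lesssim d+d^2\lesssim d .
\]
Finally, applying $\partial_-$ to $\phi\cdot\phi_+=0$ gives $\phi\cdot\Box\phi=\phi_+\cdot\phi_-$. Splitting $\Box\phi$ into its normal and tangential parts, we get
\[
\Box\phi=(\phi_+\cdot\phi_-)\phi+\mathbf 1_\omega f^{\phi^\perp}.
\]
So $\phi$ is the solution of \eqref{eq:cwm} with control $f$. \qed

\subsection{Global and semi-global exact controllability}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Proposition~\ref{prop:absorb} steers $u[0]$ to a travelling state $(\gamma_0,-\gamma_0')$ in time $2\pi$, with a control of norm $\lesssim\|u[0]\|_{\HL}$.

The substitution $(t,x)\mapsto(2\pi-t,-x)$ in $\phi$ and $f$ preserves \eqref{eq:cwm}, except that $\omega$ becomes $-\omega$. It acts on states by the involution
\[
\mathcal I(a,b)(x)=\big(a(-x),-b(-x)\big),
\]
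which preserves both the energy and the set of travelling states. Apply Proposition~\ref{prop:absorb} to $\mathcal Iu[T]$ with the control region $-\omega$, and transform back. This gives a control on $\omega$, of norm $\lesssim\|u[T]\|_{\HL}$, that steers some travelling state $(\gamma_1,-\gamma_1')$ to $u[T]$ in time $2\pi$.

By \eqref{eq:energy}, along these two trajectories $E(t)^{1/2}$ is $\lesssim\|u[0]\|_{\HL}$ and $\lesssim\|u[T]\|_{\HL}$ respectively. Integrating $\phi_t$ in time, we obtain
\[
\|\gamma_0'\|+\|\gamma_0-u(0)\|\lesssim\|u[0]\|_{\HL},\qquad
\|\gamma_1'\|+\|\gamma_1-u(T)\|\lesssim\|u[T]\|_{\HL}.
\]
Solutions are continuous in $(t,x)$, so $\gamma_0$, $u(0)$, $u(T)$ and $\gamma_1$ are all homotopic. Proposition~\ref{prop:deform}, with $R\lesssim1$, therefore joins the two travelling states in time $2\pi$. By the last display, its control obeys \eqref{eq:cost}.

The states match at the junctions, so the three trajectories together form a solution of \eqref{eq:cwm} on $[0,6\pi]$ from $u[0]$ to $u[T]$, with a control satisfying \eqref{eq:cost}. By Lemma~\ref{lem:cauchy} it is the only solution with this control and this initial state.
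\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
For $k\geq2$, any two loops in $\Sp^k$ are homotopic. For $k=1$, the loop of a state of energy $E<2\pi$ has length at most $\sqrt{2\pi E}<2\pi$, so its degree is zero. In both cases Theorem~\ref{thm:global} applies with $M=\sqrt{2\pi}$.
\end{proof}

\end{document}
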